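# Two ratios and two random blocks: short proofs for scalable subsampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Politis showed that deterministic blocks of a sample serve two purposes. Averaging a statistic over the blocks can match or improve its rate of convergence, and the same blocks consistently estimate its sampling distribution. We give short, self-contained proofs of both results. The rate theorem is read off from two ratios. The consistency theorem, previously deduced from subsampling theory for mixing sequences, follows by applying Slutsky's lemma to the maximum over two randomly chosen blocks. That argument covers every step size $h=o(n)$ at once.

## 1. Setting and statements

The source [1] labels no result as a theorem. Its two headline results are Proposition 4.2, on rates, and Proposition 2.1, on distribution estimation. We prove both. All numbering and comments refer to the December 2021 arXiv version.

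Let $X_1,\dots,X_n$ be i.i.d., and let $\hat\theta_n=T_n(X_1,\dots,X_n)$ estimate a parameter $\theta$ in a normed space. Given a block length $b=b_n<n$ and a step $h=h_n\ge1$, put

$$
q=\Big\lfloor\frac{n-b}{h}\Big\rfloor+1,\qquad
\hat\theta_{b,i}=T_b\big(X_{(i-1)h+1},\dots,X_{(i-1)h+b}\big),\quad 1\le i\le q .
$$

All statistics are assumed measurable. We write $a_n\simeq d_n$ if $a_n/d_n$ has a finite positive limit. This implies $a_n=\Theta(d_n)$.

### The rate theorem

Here $\theta$ is real. Let $B_n$, $V_n$ and $M_n=B_n^2+V_n$ be the bias, variance and mean squared error of the *scalable subagging estimator*

$$
\bar\theta_n=\frac1q\sum_{i=1}^q\hat\theta_{b,i}.
$$

**Assumption B.** Each $\hat\theta_m$ is square integrable. For some $\gamma>\alpha>0$, $C\ne0$ and $\sigma^2>0$,

$$
m^\gamma(E\hat\theta_m-\theta)\to C,\qquad m^{2\alpha}\operatorname{Var}\hat\theta_m\to\sigma^2 .
$$

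Thus $\hat\theta_n$ itself has mean squared error $\simeq n^{-2\alpha}$.

**Theorem 1.** *Suppose Assumption B holds, $h\ge b$, $b\simeq n^\beta$ and $h\simeq n^\delta$, where $0<\beta\le\delta<1$. Put*

$$
\delta_-=1-2\beta(\gamma-\alpha),\qquad \delta_+=1+2\alpha(\beta-1).
$$

*If $\delta_-\le\delta\le\delta_+$, then:*

1. *$M_n=O(n^{-2\alpha})$.*
2. *$M_n\simeq n^{-2\alpha}$ if $\delta=\delta_+$, and $M_n=o(n^{-2\alpha})$ if $\delta<\delta_+$.*
3. *$B_n^2\simeq V_n\simeq n^{-2\beta\gamma}$ if $\delta=\delta_-$, and $B_n^2=o(V_n)$ if $\delta>\delta_-$.*

*Conversely, $M_n=O(n^{-2\alpha})$ and $B_n^2=O(V_n)$ together force $\delta_-\le\delta\le\delta_+$.*

Parts 1–3 are Proposition 4.2 of [1]. The alternatives in part 3 are its bias cases (III) and (II), respectively. We do not need to assume its further hypotheses $\alpha\le1/2$ and $\beta\ge\alpha/\gamma$.

### The consistency theorem

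Let $g$ be a real function on the parameter space satisfying

$$
|g(u-v)-g(u)|\le|g(v)|. \tag{1}
$$

Every seminorm and every linear functional satisfies (1). This includes all the choices named in [1]: the norm, the sup-norm and the identity. Section 5 shows that some restriction on $g$ is necessary.

For scaling constants $\tau_m>0$, define

$$
J_m(x)=P\{\tau_m g(\hat\theta_m-\theta)\le x\},\qquad
L_n(x)=\frac1q\sum_{i=1}^q\mathbf 1\{\tau_b\,g(\hat\theta_{b,i}-\hat\theta_n)\le x\}.
$$

**Theorem 2.** *Suppose $J_m$ converges weakly to a distribution function $J$, and*

$$
b\to\infty,\qquad b+h=o(n),\qquad \tau_b/\tau_n\to0 .
$$

*Then $L_n(x)\to J(x)$ in mean square, hence in probability, at every continuity point $x$ of $J$.*

This contains Proposition 2.1 of [1], which assumes $b\to\infty$, $b=o(n)$, either $h=1$ or $h\simeq b$, and $\tau_m=m^\alpha\ell(m)$ with $\alpha>0$ and $\ell$ slowly varying. Indeed, Potter's bound [10, Theorem 1.5.6] gives $\ell(b)/\ell(n)\le2(n/b)^{\alpha/2}$ whenever $n\ge b$ and $b$ is large enough. Hence $\tau_b/\tau_n\le2(b/n)^{\alpha/2}\to0$.

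## 2. Previous proofs and what is new

**Consistency.** Politis [1] obtains Proposition 2.1 for $h\le b$ from Corollary 3.2 of Politis and Romano [2], a result on strongly mixing sequences. He states that the case $h>b$ can be proved similarly.

The simplest earlier proof I know is the standard one behind that citation; see [2] and [3, Theorem 3.2.1]. It is still in use, for example in [4, Appendix A]. It has four steps:

1. Introduce an auxiliary empirical distribution function $U_n$, centred at $\theta$ instead of $\hat\theta_n$.
2. Expand its variance into covariances, bound the near and distant lags, and apply Chebyshev's inequality.
3. On an event of high probability, trap $L_n(x)$ between $U_n(x-\varepsilon)$ and $U_n(x+\varepsilon)$.
4. Let $n\to\infty$, and then let $\varepsilon\to0$ along values for which $x\pm\varepsilon$ are continuity points.

Our proof computes the limits of the first two moments of $L_n(x)$ directly. Each moment is the distribution function of a single real random variable. The change of centring can therefore be made with the ordinary Slutsky lemma, with no separate argument about random distribution functions.

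The auxiliary function, the covariance expansion, the good event and the double limit are no longer needed. What remains of the standard proof is the count of overlapping blocks and the observation that the centring error is small. There are no cases according to $h$.

The idea of studying a random distribution through two conditionally independent draws is due to Hoeffding [5]. General forms appear in [6, Lemma 4.1] and [7], and a two-replicate formulation is used for subsampling copula processes in [8]. The contribution here is the resulting proof of the block theorem, which I have not seen elsewhere. No result from those papers is used.

**Rates.** The proof in [1] computes the bias and variance and then compares exponents. Banerjee, Durot and Sen [9, Section 3] had earlier obtained the same rate improvement for disjoint blocks, in the form of a central limit theorem.

Here my simplification is only one of organization. The original proof is already elementary, and I use the same bias and variance computation, which part 3 of the statement essentially asks for. Two ratios replace the successive exponent comparisons. They also give the converse and show that two hypotheses can be omitted.

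## 3. Proof of Theorem 1

Since $h\ge b$, the block statistics are i.i.d. copies of $\hat\theta_b$. There are $q\simeq n^{1-\delta}$ of them. Assumption B therefore gives $B_n^2\simeq b^{-2\gamma}\simeq n^{-2\beta\gamma}$ and $V_n\simeq b^{-2\alpha}/q\simeq n^{\delta-1-2\alpha\beta}$. Hence

$$
n^{2\alpha}V_n\simeq n^{\delta-\delta_+},\qquad
B_n^2/V_n\simeq n^{\delta_--\delta}. \tag{2}
$$

The second ratio gives part 3 and shows that $M_n\simeq V_n$ when $\delta\ge\delta_-$. The first ratio then gives parts 1 and 2. Under the hypotheses of the converse, both ratios are bounded, so $\delta_-\le\delta\le\delta_+$. ∎

**Optimal tuning (Corollary 4.1 of [1]).** Let $\alpha\le1/2$ and $\beta_*=1/(1+2(\gamma-\alpha))$, and take $\delta=\beta\in[\beta_*,1)$. Then

$$
\delta_+-\delta=(1-\beta)(1-2\alpha)\ge0,\qquad
\delta-\delta_-=\beta/\beta_*-1\ge0 .
$$

So $M_n\simeq V_n\simeq n^{-1+\beta(1-2\alpha)}$, and $B_n^2=o(V_n)$ exactly when $\beta>\beta_*$. The exponent is nondecreasing in $\beta$. It is therefore minimized at $\beta_*$, where part 3 gives $M_n\simeq n^{-2\gamma\beta_*}$.

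## 4. Proof of Theorem 2

We use Slutsky's lemma: if real random variables $Y_n$ converge in law and $Y_n'-Y_n\to0$ in probability, then $Y_n'$ has the same limit law.

Put $Z_i=\tau_b g(\hat\theta_{b,i}-\theta)$ and $W_i=\tau_b g(\hat\theta_{b,i}-\hat\theta_n)$. By (1) and the weak convergence of $J_n$,

$$
\max_i|W_i-Z_i|\le\frac{\tau_b}{\tau_n}\,\big|\tau_n g(\hat\theta_n-\theta)\big|\to0
\quad\text{in probability}. \tag{3}
$$

Draw $I_1,I_2$ uniformly from $\{1,\dots,q\}$, independently of each other and of the data. The two blocks overlap only if $|I_1-I_2|<b/h$. Since $qh>n-b$, this has probability

$$
p_n\le\frac{2b/h+1}{q}\le\frac{2b+h}{n-b}\to0 .
$$

Each $Z_i$ has distribution function $J_b$, and disjoint blocks are independent. Conditioning on the indices gives, for $k=1,2$ and all $y$,

$$
\Big|P\Big\{\max_{j\le k}Z_{I_j}\le y\Big\}-J_b(y)^k\Big|\le p_n. \tag{4}
$$

Thus $\max_{j\le k}Z_{I_j}$ converges in law to the distribution function $J^k$. By (3) and Slutsky's lemma, so does $\max_{j\le k}W_{I_j}$.

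Given the data, $W_{I_1}$ and $W_{I_2}$ are independent with distribution function $L_n$. At a continuity point $x$ of $J$, it follows that

$$
E\big[L_n(x)^k\big]=P\Big\{\max_{j\le k}W_{I_j}\le x\Big\}\to J(x)^k,\qquad k=1,2 .
$$

Therefore $E\big[(L_n(x)-J(x))^2\big]\to J(x)^2-2J(x)^2+J(x)^2=0$. ∎

**Dependent data.** The same proof gives the extension of Theorem 2 stated in Section 4.4 of [1]. Let the data be strictly stationary and strongly mixing. This means that there are numbers $a(r)\to0$ with

$$
|P(A\cap A')-P(A)P(A')|\le a(r)
$$

for all $t$, all $A\in\sigma(X_s:s\le t)$ and all $A'\in\sigma(X_s:s\ge t+r)$.

The two random blocks start less than $2b$ apart with probability at most $(4b+h)/(n-b)$. Otherwise the mixing bound applies with $r=b$. So (4) holds with right side $(4b+h)/(n-b)+a(b)\to0$, and nothing else changes.

**The range of $h$ is sharp.** Suppose $J$ is continuous and $h\ne o(n)$. Then $q$ is constant along some subsequence, on which $L_n(x)\in\{0,1/q,\dots,1\}$. Convergence fails at any $x$ for which $J(x)$ is irrational.

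## 5. Why the statements have this scope

The proofs above are complete. The following examples explain why I have not adopted three broader assertions or readings of [1].

**The function $g$ cannot be arbitrary.** Let the $X_i$ be fair signs, and take $\theta=0$, $\tau_m=m$ and $g(u)=\max(u,0)$. Let $\hat\theta_m=1/m$ if $X_1=1$, and $\hat\theta_m=-1$ otherwise. Every $J_m$ is Bernoulli$(1/2)$, so $J(2)=1$.

Take $h=b=\lfloor\sqrt n\rfloor$. On the event $\{X_1=-1\}$, $W_i$ equals $b+1$ if block $i$ starts with $+1$, and $0$ otherwise. Hence $L_n(2)\to1/2$ in probability on that event, and consistency fails.

**Theorem 1 does not extend to all mixing sequences.** Proposition 4.2 is stated for i.i.d. data, but Section 4.4 of [1] remarks that it persists under mixing. Let $X_i=\varepsilon_i-\varepsilon_{i-1}$ with $\varepsilon_i$ i.i.d. standard normal. This sequence is stationary and 1-dependent. Take $\theta=0$ and

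$$
\hat\theta_m=m^{-1/2}(X_1+\dots+X_m)+1/m .
$$

Assumption B holds with $\alpha=1/2$ and $\gamma=1$. For $h=b=\lfloor n^{2/3}\rfloor$ we have $\delta_-<\delta=\delta_+$. However, the sum over blocks telescopes, so $M_n=2/(q^2b)+1/b^2\simeq n^{-4/3}$. Part 2 would give $M_n\simeq n^{-1}$.

**The central limit corollary needs a different moment condition.** Corollary 4.2 of [1] asserts a normal limit with variance $\sigma^2$ when $\sup_mE|\hat\theta_m|^{2+\epsilon}<\infty$. Its normalizing exponent has the wrong sign, and the statement fails even after that is corrected.

Let $X_i=(G_i,U_i)$, with $G_i\sim N(\theta,1)$ and $U_i$ uniform on $[0,1]$, all independent. Put

$$
\hat\theta_m=\frac1m\sum_{i=1}^mG_i+\mathbf 1\{U_1\le1/m\}.
$$

Every moment is bounded in $m$, and Assumption B holds with $\alpha=1/2$, $\gamma=C=1$ and $\sigma^2=2$. Take $h=b=\lfloor n^{2/3}\rfloor$, which the corollary permits. With probability at least $1-q/b\to1$, all $q$ block indicators vanish. In that case $\bar\theta_n$ is the mean of the first $qb\sim n$ of the $G_i$. Thus $\sqrt n(\bar\theta_n-\theta)$ converges to $N(0,1)$ rather than $N(0,2)$.

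A sufficient condition, used in [9, Section 3], is uniform integrability of the *rescaled* squares $\xi_m^2$, where $\xi_m=m^\alpha(\hat\theta_m-E\hat\theta_m)$. In the setting of Theorem 1, it gives $E[\xi_b^2\mathbf 1\{|\xi_b|>\eta\sqrt q\}]\to0$ for every $\eta>0$. This is Lindeberg's condition, so

$$
\frac{\bar\theta_n-\theta-B_n}{\sqrt{V_n}}\Longrightarrow N(0,1).
$$

By (2), the term $B_n$ may be dropped exactly when $\delta>\delta_-$.
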